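\documentclass[10pt]{iopart}
\usepackage{iopams}
\begin{document}

\letter{Random wave models at rough walls: a tangent cone criterion}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We find the wavelength-scale limit of the energy-averaged two-point correlation function of an arbitrary Lipschitz billiard with Dirichlet walls. The result holds in any dimension $d\ge2$, for all narrow energy windows that are large compared with the Thouless energy. The limit exists at a boundary point if and only if the billiard has a tangent cone there, and it is then the random wave correlation of that cone. For $C^1$ walls, Berry's image formula holds uniformly over all pairs of points. Its Neumann counterpart is false: for any prescribed narrow window width it fails at every boundary point of a generic star-shaped planar $C^1$ billiard.
\end{abstract}

The Random Wave Model (RWM) \cite{b77} describes chaotic eigenfunctions as Gaussian fields, so it is fixed by a two-point correlation function. Versions that respect a straight wall \cite{b02} or a wedge of angle $\pi/n$ \cite{blh} were built by the method of images. Urbina and Richter \cite{ur} pointed out that such correlations need no statistical input, since the average over an energy window is determined by the Green function. They recovered the known models by inserting the Green functions of idealised geometries, and later treated general shapes in a semiclassical approximation \cite{ur2}. This leaves the question of when the \emph{exact} correlation of a closed billiard tends to that of the idealised geometry.

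For smooth systems the answer is known. Away from walls it follows from H\"ormander's theorem \cite{hor}, which has been sharpened under dynamical assumptions \cite{ch}. Near walls, following Seeley \cite{see}, the closest result is Ivrii's \cite{ivr}. He proves the image formula for the spectral function, for Dirichlet and Neumann conditions, with remainder $O(k^{d-1})$ at wavenumber $k$. (For $d=2$ there is a correction term and an exceptional range of nearly glancing pairs.) The proof is microlocal and needs a boundary with many derivatives.

Less is known for rough walls, where rays are not available. Schmidt \cite{sch} obtains the bulk correlation of all states below a given energy. For Lipschitz domains Frank and Larson \cite{fl} give pointwise estimates that degenerate towards the wall. They also give the almost everywhere boundary limit of the Neumann and Robin densities, again summed over all lower states. These results do not resolve a narrow window within a few wavelengths of the wall, which is where the boundary-adapted RWM differs from the isotropic one.

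This letter has three aims. The first is a necessary and sufficient condition for the Dirichlet RWM limit to exist at a point of a Lipschitz wall. The second is a uniform image formula for walls that are only $C^1$. The third is to show that for such walls the Dirichlet and Neumann models, which differ by a sign in \cite{b02,ur,ivr}, behave in opposite ways. No assumption on the classical dynamics is made.

{\it Random wave models on cones.} Let $\Gamma$ be ${\mathbb R}^d$ or, after a rotation, the region above the graph of a Lipschitz function that is positively homogeneous of degree one. Write $x=r\omega$ with $|\omega|=1$. Let $Y_m$ be real orthonormal Dirichlet eigenfunctions of the spherical Laplacian $-\Delta_\omega$ on the cross-section of $\Gamma$, with eigenvalues $\mu_m$, and put $\nu_m=(\mu_m+(d-2)^2/4)^{1/2}$. The spectral density of the cone at unit wavenumber is \cite{ct}
\begin{equation}\label{cone}
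K_\Gamma(r_1\omega_1,r_2\omega_2)=(r_1r_2)^{1-d/2}\sum_m J_{\nu_m}(r_1)J_{\nu_m}(r_2)Y_m(\omega_1)Y_m(\omega_2).
\end{equation}
The series converges locally uniformly, and its extension by zero is continuous. The RWM of $\Gamma$ is the centred Gaussian field with covariance $K_\Gamma/c_d$, where $c_d=|S^{d-1}|/(2\pi)^d$.

Let ${\cal J}(r)$ be the mean of $e^{ir\omega_d}$ over the unit sphere, so ${\cal J}=J_0$ for $d=2$. For $\Gamma={\mathbb R}^d$ the covariance is ${\cal J}(|x-y|)$. For a half-space only odd harmonics occur, and it is Berry's ${\cal J}(|x-y|)-{\cal J}(|x-y^*|)$, with $y^*$ the mirror image of $y$. For a planar wedge of any angle $\alpha\in(0,2\pi)$ it is
\[
\frac{4\pi}{\alpha}\sum_{m\ge1}J_{m\pi/\alpha}(r_1)J_{m\pi/\alpha}(r_2)\sin\frac{m\pi\theta_1}{\alpha}\sin\frac{m\pi\theta_2}{\alpha}.
\]

{\it The exact correlation function.} Let $\Omega\subset{\mathbb R}^d$, $d\ge2$, be a bounded Lipschitz domain. Let $\psi_j$ be real orthonormal eigenfunctions, $-\Delta\psi_j=k_j^2\psi_j$, extended by zero. The walls are Dirichlet unless stated otherwise. If $N$ states satisfy $|k_j-k|\le\delta$, put
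\begin{equation}
F(\vec r_1,\vec r_2)=\frac1N\sum_{|k_j-k|\le\delta}\psi_j(\vec r_1)\psi_j(\vec r_2),
\end{equation}
with $F=0$ if $N=0$. Limits are taken along arbitrary sequences with
\begin{equation}\label{reg}
k\to\infty,\qquad\delta\to\infty,\qquad\gamma:=\delta/k\to0 .
\end{equation}
The condition $\delta\to\infty$ says that the window is large compared with the ballistic Thouless energy. The growth may be arbitrarily slow.

Near a boundary point $p$, taken as origin, $\Omega$ is a region $x_d>g(x')$ with $g$ Lipschitz. We say that $\Omega$ has the \emph{tangent cone} $\Gamma$ at $p$ if $\lambda g(x'/\lambda)$ converges as $\lambda\to\infty$ and $\Gamma$ is the region above the limit. At interior points $\Gamma={\mathbb R}^d$. We prove three statements.

\medskip
\noindent{\bf (I)} {\it If $\Omega$ has the tangent cone $\Gamma$ at $p\in\overline\Omega$, then
\begin{equation}\label{main}
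|\Omega|\,F(p+x/k,\,p+y/k)\to K_\Gamma(x,y)/c_d
\end{equation}
locally uniformly on ${\mathbb R}^d\times{\mathbb R}^d$, and with all derivatives inside $\Gamma\times\Gamma$. Conversely, if the left side converges locally uniformly along every sequence (\ref{reg}), then $\Omega$ has a tangent cone at $p$.}

\medskip
\noindent{\bf (II)} {\it Let $\partial\Omega$ be $C^1$, and write $r_{12}=|\vec r_1-\vec r_2|$ and $d_i={\rm dist}(\vec r_i,\partial\Omega)$. Then, uniformly on $\Omega\times\Omega$,}
\begin{equation}\label{unif}
|\Omega|\,F(\vec r_1,\vec r_2)={\cal J}(kr_{12})-{\cal J}\Big(k\sqrt{r_{12}^2+4d_1d_2}\Big)+o(1).
\end{equation}

\noindent{\bf (III)} {\it Fix any positive function $\delta(k)=o(k)$. Consider the planar billiards $r<\rho(\theta)$ with Neumann walls. For a dense $G_\delta$ set of positive $\rho\in C^1(S^1)$, every $p\in\partial\Omega$ satisfies}
\begin{equation}\label{neu}
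\limsup_{k\to\infty}\;k^2\int_{|\vec r-p|<2/k}F(\vec r,\vec r)\,d\vec r=\infty .
\end{equation}

By Rademacher's theorem, (I) gives Berry's model at almost every point of every Lipschitz wall. It also covers every point of a convex billiard or a polygon. In (III), the Neumann RWM would predict a finite limit.

For the proofs we measure lengths in units of $1/k$. The billiard becomes $D=k\Omega$, which we move rigidly as convenient. Its Hamiltonian $H=-\Delta$ has normalised eigenfunctions $\phi_j$ and eigenvalues $t_j^2$, where $t_j=k_j/k$. We write $(u,v)=\int uv$ without conjugation, and $\|u\|$ for the $L^2$ norm. Define
\[
\Pi(x,y)=\frac1{2\gamma}\sum_{|t_j-1|\le\gamma}\phi_j(x)\phi_j(y),\qquad G=(H-z)^{-1},\qquad z=1+2\gamma\zeta ,
\]
where $\zeta$ is fixed and ${\rm Im}\,\zeta>0$. Put $\kappa=\sqrt z=1+\gamma\zeta+O(\gamma^2)$. Sources are restricted to $D$ before $G$ is applied. Fix a smooth function $0\le\chi\le1$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and put $\chi_R(x)=\chi(|x|/R)$. Constants $C,c$ do not depend on $k$ or $\delta$.

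{\it A uniform bound on the Green function.} We use norms of Agmon--H\"ormander type \cite{ah},
\begin{eqnarray*}
\|u\|_*^2=\sup_{x_0,\;R\ge1}\frac1R\int_{|x-x_0|<R}(|u|^2+|\nabla u|^2),\\
\|f\|_B=\|f\|_{L^2(|x|<1)}+\sum_{l\ge1}2^{l/2}\|f\|_{L^2(2^{l-1}\le|x|<2^l)} .
\end{eqnarray*}
They satisfy $\int|f|(|u|+|\nabla u|)\le C\|f\|_B\|u\|_*$, whichever centre is used for the $B$ norm. We claim that for $u\in H^1_0(D)$ with $h=-(\Delta+1)u\in L^2(D)$,
\begin{equation}\label{basic}
\|u\|_*^2+\|\partial_nu\|^2_{L^2(\partial D)}\le CQ,\qquad Q=\frac1k\|u\|_{H^1}^2+\int_D|h|(|u|+|\nabla u|).
\end{equation}
The argument combines Rellich's identity \cite{rel}, used for rough surfaces in \cite{cwm}, with a Morawetz multiplier as in \cite{pv}.

We may take $u$ real. Suppose first that $\Omega$ is smooth. For a smooth vector field $V$ and a smooth function $b$, integration by parts gives
\begin{eqnarray}
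\fl\int_{\partial D}(V\cdot n)(\partial_nu)^2=\int_D\Big[2\sum_{i,l}\partial_iV_l\,\partial_iu\,\partial_lu-({\rm div}V)(|\nabla u|^2-u^2)-2hV\cdot\nabla u\Big],\label{A}\\
\fl\int_Db\,(|\nabla u|^2-u^2)=\int_D\Big(bhu+\frac12u^2\Delta b\Big).\label{B}
\end{eqnarray}
Choose a smooth field $V_0$ with $V_0\cdot n\ge1$ on $\partial\Omega$. Then $V(x)=V_0(x/k)$ in (\ref{A}) gives the boundary part of (\ref{basic}).

Next take $V=\nabla(R^2+|x|^2)^{1/2}$, with $R\ge1$ and any origin. We have $|V|\le1$. The matrix $\partial_iV_l$ is nonnegative everywhere and at least $c/R$ for $|x|<2R$. The function $b={\rm div}V$ is bounded and $|\Delta b|\le C(R+|x|)^{-3}$. Hence (\ref{A}) and (\ref{B}) give
\[
\frac1R\int_{|x|<2R}|\nabla u|^2\le CQ+CR^{-2}\|u\|_*^2 .
\]
Equation (\ref{B}) with $b=\chi_R/R$ then gives the same bound for $R^{-1}\int_{|x|<R}u^2$. We use these bounds for $R\ge R_0$, and enlarge smaller balls to radius $R_0$. This yields $\|u\|_*^2\le CR_0Q+CR_0^{-1}\|u\|_*^2$, and a large $R_0$ proves (\ref{basic}). The constant depends only on $d$ and $\|V_0\|_{C^1}$.

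A Lipschitz domain is exhausted by smooth subdomains $\Omega_i$ that share one field $V_0$ and whose surface measures converge weakly to that of $\partial\Omega$ \cite{ver}. Let $u_i$ be the $H^1$-orthogonal projection of $u$ onto $H_0^1(k\Omega_i)$. Then $u_i\to u$ in $H^1$, and $(1-\Delta)u_i=(1-\Delta)u$ in $k\Omega_i$. So $Q$ converges, as do the normal derivatives tested against smooth functions. This proves (\ref{basic}) in general.

We need three consequences. First, for $u=Gf$ the identity $\|\nabla u\|^2-z\|u\|^2=(f,\bar u)$ gives $\gamma\|u\|_{H^1}^2\le C\|f\|_B\|u\|_*$. Since $1/k\le\gamma$, also $Q\le C\|f\|_B\|u\|_*$. Therefore
\begin{equation}\label{res}
\|Gf\|_*+\|\partial_nGf\|_{L^2(\partial D)}\le C\|f\|_B .
\end{equation}

Second, let $u$ be a combination of the $\phi_j$ with $|t_j^2-1|\le2M\gamma$, where $1\le M\le2/\gamma$. Then
\begin{equation}\label{clu}
\|u\|_*^2\le CM\gamma\|u\|^2 .
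\end{equation}
Take $u$ in the window $|t_j-1|\le\gamma$ with $\|u\|^2\le1/(2\gamma)$, and write $u=e^{-H}(e^Hu)$. The Dirichlet heat kernel is dominated by the free one, so (\ref{clu}) bounds $\sup|u|$, and likewise $\sup|Hu|$. Since $D$ satisfies a uniform exterior cone condition, these $u$ are uniformly H\"older continuous on ${\mathbb R}^d$ \cite{gt}. Taking suprema over $u$ gives, for some $\sigma>0$,
\begin{equation}\label{hol}
\Pi(x,x)\le C,\qquad\Pi(x,x)-2\Pi(x,y)+\Pi(y,y)\le C|x-y|^\sigma .
\end{equation}
By Cauchy--Schwarz the kernels $\Pi$ are bounded and equicontinuous.

Third, we can pass from $G$ to a sharp window. Call a sequence of real functions a \emph{probe} if it is bounded in $L^2$ and supported in balls of fixed radius, whose centres may move with $k$. If $f$ is a probe or a sum of two probes, then
\begin{equation}\label{tau}
\frac2\pi\,{\rm Im}(f,Gf)\to c_0\ \mbox{ for every }\zeta\quad\Longrightarrow\quad(f,\Pi f)\to c_0 .
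\end{equation}
To see this, let the measure $\mu$ put mass $(f,\phi_j)^2/\gamma$ at $s_j=(t_j^2-1)/(2\gamma)$. By (\ref{clu}), or by Bessel's inequality when $M>2/\gamma$, we have $\mu([-M,M])\le CM$ for $M\ge1$. The left side of (\ref{tau}) is the Poisson integral of $\mu$ at $\zeta$, and the growth bound controls its tails. Every vague limit of $\mu$ thus has Poisson integral $c_0$, and so equals $c_0\,ds$. Finally, $(f,\Pi f)=\frac12\mu([-1+\gamma/2,1+\gamma/2])$.

{\it Walls with a tangent cone.} We work under the following hypothesis.

\smallskip
\noindent(T) For each $\theta>0$ there are radii $L$ with $\gamma L\to\infty$ such that, for large $k$, $D$ and $\Gamma$ coincide on the set $\{|x|<3L,\ {\rm dist}(x,\partial\Gamma)>\theta|x|\}$.
\smallskip

For $D=k(\Omega-p)$ with tangent cone $\Gamma$, this holds with $L=c(\theta)k$, because $\delta\to\infty$. For a $C^1$ wall it holds with a half-space even if the boundary point moves with $k$.

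Consider real sources $f=\sum_mb_m(r)Y_m(\omega)$, with finitely many $b_m\in C_c^\infty(0,\infty)$. They are dense in $L^2(\Gamma)$. The outgoing radial solutions are
\[
a_m^\kappa(r)=\frac{i\pi}2\int_0^\infty(rs)^{1-d/2}J_{\nu_m}(\kappa\min(r,s))H^{(1)}_{\nu_m}(\kappa\max(r,s))\,b_m(s)s^{d-1}ds .
\]
For large $r$, both $a_m^\kappa$ and its derivative are $O(r^{(1-d)/2}e^{-r\,{\rm Im}\,\kappa})$. The outgoing wave of the cone is $v_\Gamma=\sum a_m^1Y_m$, and it satisfies ${\rm Im}(f,v_\Gamma)=\frac\pi2(f,K_\Gamma f)$. We show that for every probe $f_0$,
\begin{equation}\label{key}
(f_0,Gf)-(f_0,v_\Gamma)\to0 .
\end{equation}
The idea is to steer the outgoing wave away from the wall. The radiation removed carries little flux, and (\ref{res}) prevents the true wall from amplifying it.

Fix $\epsilon>0$. Choose smooth $\tilde Y_m$, compactly supported in the cross-section, with $\|\tilde Y_m-Y_m\|\le\epsilon$. Take $\theta$ in (T) so small that their supports lie in $\{{\rm dist}(\omega,\partial\Gamma)>\theta\}$. Fix a large $R$ with $\chi_R=1$ on the support of $f$.

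The function $\chi_Rv_\Gamma$ lies in $H_0^1(\Gamma)$. Indeed it is smooth if $\Gamma={\mathbb R}^d$, and otherwise $a_m^1$ behaves like $r^{\nu_m+1-d/2}$ at the apex, with $\nu_m>0$. Compact subsets of $\Gamma$ eventually lie in $D$. So there are $v_k\in H_0^1(D)$, supported in $|x|<3R$, with $v_k\to\chi_Rv_\Gamma$ in $H^1$. Put
\[
v=v_k+\chi_L(1-\chi_R)\sum_ma_m^\kappa\tilde Y_m\in H_0^1(D).
\]
On unit balls, uniformly in their position, $v-v_\Gamma$ has $L^2$ norm $O(\epsilon)+o(1)$. Applying $-\Delta-z$ to the second term of $v$ gives
\begin{equation}\label{err}
\fl\sum_m\Big\{([\Delta,\chi_R]a_m^\kappa)\tilde Y_m+\chi_L(1-\chi_R)\frac{a_m^\kappa}{r^2}(-\Delta_\omega-\mu_m)\tilde Y_m-([\Delta,\chi_L]a_m^\kappa)\tilde Y_m\Big\}.
\end{equation}
The second term has $B$ norm at most $C(\tilde Y)/R$, which is below $\epsilon$ for large $R$. The third has $B$ norm $O(e^{-c\gamma L})=o(1)$.

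Let $u=Gf_0$. By (\ref{res}), $\|u\|_*\le C$, so along a subsequence $u$ converges weakly in $H^1_{\rm loc}$ to some $u_\infty$. By (T), $u_\infty$ vanishes outside $\Gamma$. Since $\Gamma$ is Lipschitz, $u_\infty$ is locally in $H_0^1(\Gamma)$. In $\Gamma$ we have $(-\Delta-1)(\chi_Rv_\Gamma)=f-\sum([\Delta,\chi_R]a_m^1)Y_m$. Hence
\[
\int(\nabla v_k\cdot\nabla u-zv_ku)\to\Big(f-\sum_m([\Delta,\chi_R]a_m^1)Y_m,\;u_\infty\Big).
\]
Now $\int(\nabla v\cdot\nabla u-zvu)=(f_0,v)$ and $(f,u)=(f_0,Gf)$. Adding the contribution of (\ref{err}) gives
\[
(f_0,v)-(f_0,Gf)=\sum_m\big(([\Delta,\chi_R]a_m^1)(\tilde Y_m-Y_m),\,u_\infty\big)+O(\epsilon)+o(1).
\]
The commutator is $O(R^{-(d+1)/2})$ and is supported in $R\le r\le2R$. So the function paired with $u_\infty$ has $B$ norm at most $C\epsilon$, \emph{with $C$ independent of $R$ and $\tilde Y$}. Since $\epsilon$ is arbitrary and the argument applies to every subsequence, (\ref{key}) follows.

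Taking $f_0=f$ and using (\ref{tau}), we get $(f,\Pi f)\to(f,K_\Gamma f)$. By (\ref{hol}) and (T), every subsequential limit of $\Pi$ is continuous, symmetric and zero outside $\Gamma\times\Gamma$. Thus $\Pi\to K_\Gamma$ locally uniformly. Each $\Delta_x^i\Delta_y^l\Pi$ is bounded in $D\times D$, so interior elliptic estimates give convergence of the derivatives.

At interior points $\Pi(k\vec r,k\vec r)\to c_d$. By (\ref{hol}) and dominated convergence,
\begin{equation}\label{count}
N=2\delta k^{d-1}\int_\Omega\Pi(k\vec r,k\vec r)\,d\vec r\sim2c_d|\Omega|\,\delta k^{d-1}.
\end{equation}
So $|\Omega|F=(1+o(1))\Pi/c_d$ at corresponding points, and (\ref{main}) is proved.

{\it Necessity of the tangent cone.} Suppose that $p\in\partial\Omega$ and that $\Pi$ converges along every sequence (\ref{reg}). Interlacing two sequences shows that the limit $K$ is always the same.

We first show that $K\ne0$. Otherwise, replacing $\delta$ by $2M\delta$ shows that $\mu([-M,M])\to0$ for each $M$ and each fixed real $f\in L^2$ of compact support. Hence ${\rm Im}(f,Gf)\to0$. By the symmetry of $G$ and (\ref{res}), it follows that ${\rm Im}(\bar f_k,Gf_k)\to0$ for every complex sequence $f_k$ that converges in $B$. Now take a smooth $\tilde Y\ne0$ supported in the directions of an interior cone at $p$, and $L=ck$ with $c$ small. Put
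\[
v=\chi_L(1-\chi_1)\,r^{(1-d)/2}e^{i\kappa r}\tilde Y,\qquad f_k=(H-z)v .
\]
As in (\ref{err}), $f_k$ consists of a term that is $o(1)$ in $B$ and a term that converges pointwise and is $O((1+r)^{-(d+3)/2})$. So $f_k$ converges in $B$. But ${\rm Im}(\bar f_k,Gf_k)={\rm Im}\,z\,\|v\|^2\to\|\tilde Y\|^2>0$, a contradiction.

The functions $kg(x'/k)$ are uniformly Lipschitz. Let $D_\infty$ be the region above any of their subsequential limits. Then $K$ vanishes outside $D_\infty\times D_\infty$. Inside, it solves the Helmholtz equation in each variable, because $(\Delta_x+1)\Pi=O(\gamma)$. So $K(x,x)$ is real analytic on the connected set $D_\infty$. It is not identically zero, since $K$ is a nonzero positive semidefinite kernel. Therefore $\overline{D_\infty}$ is the support of $K(x,x)$, which does not depend on the subsequence. Hence $kg(x'/k)$ converges, and (I) is complete.

{\it Continuously differentiable walls.} For (II) we must also treat sources whose distance $\ell$ from $\partial D$ tends to infinity, and show that the wall cannot refocus their radiation. Let $f$ be a source as above for $\Gamma={\mathbb R}^d$, centred at such a point. We claim that (\ref{key}) still holds. Since $v_\Gamma=o(1)$ outside $D$, we may restrict the probe to $D$.

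If $\gamma\ell\to\infty$, then (T) holds with $L=\ell/3$. So we may pass to a subsequence on which $\gamma\ell$ converges. Put the origin at the nearest boundary point and the centre of the source at $(0,\ell)$. Since $\partial\Omega$ is $C^1$ and $1/\gamma=o(k)$, we can let $\gamma L\to\infty$ so slowly that, in $|x|<3L$, $D$ coincides with a region $E=\{x_d>g(x')\}$ with
\[
g\in C_c^1({\mathbb R}^{d-1}),\qquad g(0)=0,\qquad\sup|\nabla g|\to0,\qquad\gamma\sup|g|\to0 .
\]

As the direct wave take $v=\sum a_m^\kappa[\chi_RY_m+(1-\chi_R)\tilde Y_m]$, in polar coordinates about the source. Here the $\tilde Y_m$ are smooth, vanish near the equator $\omega_d=0$, and satisfy $\|\tilde Y_m-Y_m\|\le\epsilon$. For large $R$ the preceding estimates give $\|(-\Delta-z)v-f\|_B\le C\epsilon$. Also $\gamma\|v\|_{H^1}^2$ is bounded, and $v-v_\Gamma=O(\epsilon)+o(1)$ in $L^2$ on unit balls.

Write $Z(x')=(x',g(x'))$ and $X=x'/\ell$. The boundary value $\beta=v\circ Z$ is supported in a fixed ball $|X|\le X_0$, and uniformly
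\begin{equation}\label{beta}
\beta(x')=\ell^{(1-d)/2}e^{i\ell\Phi_k(X)}(A(X)+o(1)).
\end{equation}
Here $A$ is continuous with compact support. The phase $\Phi_k(X)=|(X,g(\ell X)/\ell-1)|$ tends to $\Phi(X)=(1+|X|^2)^{1/2}$ in $C^1_{\rm loc}$.

We cancel $\beta$ by a reflected wave of Kirchhoff type. Choose $P\in C_c^\infty(|\xi|<1)$ equal to $1$ on $\nabla\Phi(\{|X|\le X_0\})$, and put
\begin{eqnarray*}
T(x)=(2\pi)^{1-d}\int P(\xi)\exp\Big(ix'\cdot\xi+ix_d\sqrt{z-|\xi|^2}\Big)d\xi,\\
w(x)=\int T(x-Z(y'))\,\beta(y')\,dy' .
\end{eqnarray*}
Then $(\Delta+z)w=0$ exactly. Write $\sqrt{z-|\xi|^2}=\sqrt{1-|\xi|^2}+\gamma b(\xi)$. On the support of $P$, $b$ tends smoothly to $\zeta/\sqrt{1-|\xi|^2}$, which has positive imaginary part. So the amplitude $Pe^{i\gamma x_db}$ has uniformly bounded derivatives for $x_d\ge-1/\gamma$. In that range, stationary and non-stationary phase give
\begin{equation}\label{T}
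|T|+|\nabla T|\le\left\{\begin{array}{ll}C(1+|x_d|)^{(1-d)/2}&\mbox{always,}\\ C(1+|x'|)^{-d}&\mbox{if }|x'|\ge C_0|x_d|.\end{array}\right.
\end{equation}
We need three properties of $w$.

(a) \emph{$w\circ Z-\beta\to0$ in $L^2$.} We have
\[
w(Z(x'))=\int T(y',g(x')-g(x'-y'))\,\beta(x'-y')\,dy' .
\]
By (\ref{T}) the kernel is bounded by $C(1+|y'|)^{-d}$, which is integrable. For fixed $y'$ it tends to $T(y',0)$ uniformly in $x'$. By (\ref{beta}), $\beta(x'-y')-e^{-iy'\cdot\nabla\Phi(X)}\beta(x')\to0$ in $L^2(dx')$. Minkowski's inequality and dominated convergence give $w\circ Z=P(\nabla\Phi)\beta+o(1)=\beta+o(1)$.

(b) \emph{$\gamma\|w\|^2_{H^1(E)}$ is bounded.} For each $k$ we have $w\in H^2(E)$, because the plane waves in $T$ decay exponentially in $x_d$. By (\ref{T}), $w$ and $\nabla w$ are bounded in $L^2(\partial E)$. Now take imaginary and real parts of $\|\nabla w\|^2-z\|w\|^2=\int_{\partial E}\bar w\,\partial_nw$.

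(c) \emph{$\sup_E|w|\to0$.} Take any sequence of points $x\in E$, at heights $h=x_d-g(x')$. By (\ref{beta}) and (\ref{T}),
\[
\fl|w(x)|\le C\ell^{(1-d)/2}\Big[1+(1+h)^{(1-d)/2}\,{\rm vol}\{y':|y'|\le X_0\ell,\ |y'-x'|\le C(1+h)\}\Big].
\]
This tends to zero unless, along a subsequence, $x/\ell\to(X_1,h_1)$ with $0<h_1<\infty$. In that case stationary phase gives
\[
T(x-Z(\ell X))=\ell^{(1-d)/2}e^{i|x-Z(\ell X)|}(A_1(X)+o(1))
\]
uniformly for $|X|\le X_0$, with $A_1$ continuous. So $w(x)=\int e^{i\ell\Theta_k}AA_1\,dX+o(1)$, where $\Theta_k$ tends in $C^1_{\rm loc}$ to
\[
\Theta(X)=(1+|X|^2)^{1/2}+(h_1^2+|X-X_1|^2)^{1/2}.
\]
This function is strictly convex and has one critical point. Approximate $AA_1$ in $L^1$ by a function $a\in C_c^\infty$ that vanishes near that point. Then $a=a|\nabla\Theta|^{-2}\nabla\Theta\cdot\nabla\Theta_k+o(1)$, and one integration by parts shows that the integral tends to zero.

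Now put $W=\chi_L(v-w)$. The commutator with $\chi_L$ has $B$ norm at most $CL^{-1/2}\|v-w\|_{H^1(E)}$, which is $O((\gamma L)^{-1/2})$ by (b). So in $D$ the function $(-\Delta-z)W-f$ has $B$ norm $O(\epsilon)+o(1)$. For $u=Gf_0$, Green's formula reads
\[
(f_0,W)-(u,(-\Delta-z)W)=-\int_{\partial D}W\,\partial_nu .
\]
The right side is $o(1)$ by (a) and (\ref{res}). With (c) we obtain $(f_0,Gf)=(f_0,v_\Gamma)+O(\epsilon)+o(1)$, which proves the claim.

To prove (II), take any sequences $x=k\vec r_1$ and $y=k\vec r_2$. Pass to a subsequence on which $|x-y|$ and the two distances to $\partial D$ are each bounded or tend to infinity. Near each of the two points (\ref{key}) holds, with a half-space if the distance to the wall is bounded and with ${\mathbb R}^d$ otherwise.

If $|x-y|$ is bounded, then $\Pi\to K_\Gamma$ as before. This is (\ref{unif}), since $|x-y^*|^2=|x-y|^2+4x_dy_d$ in a half-space and ${\cal J}$ vanishes at infinity. If $|x-y|\to\infty$, take sources $f_1,f_2$ near the two points. Since $v_\Gamma$ decays, (\ref{key}) gives $(f_1,Gf_2)\to0$. Applying (\ref{tau}) to $f_1\pm f_2$ gives $(f_1,\Pi f_2)\to0$. By density and equicontinuity, $\Pi(x,y)\to0$. The right side of (\ref{unif}) also tends to zero, so (II) is proved.

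{\it Neumann walls.} A periodically corrugated Neumann wall carries Rayleigh--Bloch surface waves \cite{rb}. We exploit the van Hove singularity at the edge of their band. In this part $H$ is the Neumann Laplacian and $\gamma$ is a free parameter.

Call $p\in\partial\Omega$ \emph{$M$-resonant} if the following holds. There are $k>M$ and $\gamma\in(k^{-1/2},1/4)$ with $\delta(k')\le\gamma k$ for all $k'\in[k/2,2k]$. Moreover, on $D=k(\Omega-p)$ there is a real $v\in H^1(D)$ with
\begin{equation}\label{reso}
\fl\|v\|_{L^2(D\cap\{|x|<1\})}>2,\qquad\|v\|^2<\frac1{M\gamma},\qquad\sup_{\|\varphi\|_{H^1}=1}\Big|\int_D(\nabla v\cdot\nabla\varphi-v\varphi)\Big|<\gamma .
\end{equation}

We first show that resonance for all $M$ implies (\ref{neu}). The square of the supremum is
\[
\sum_j\frac{(t_j^2-1)^2}{t_j^2+1}(v,\phi_j)^2\ge\sum_j(t_j-1)^2(v,\phi_j)^2 .
\]
So the part of $v$ outside the window $|t_j-1|\le\gamma$ has norm below $1$. The part inside therefore has norm above $1$ on the unit disc. By Cauchy--Schwarz,
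\[
\sum_{|k_j-k|\le\gamma k}\ \int_{|\vec r-p|<1/k}\psi_j^2\ \ge\ \|v\|^{-2}>M\gamma .
\]
Cover $[k-\gamma k,k+\gamma k]$ by a minimal finite family of open windows of half-width $\delta(k')$ centred at points $k'$ of this interval. Their closures overlap at most four times and lie in $[k-2\gamma k,k+2\gamma k]$. The Neumann counting function of a planar Lipschitz domain is $|\Omega|k^2/4\pi+O(k^{3/2})$ \cite{ns}. So the numbers of states in these windows add up to at most $C_\Omega\gamma k^2$. For one of the windows, the integral of $F(\vec r,\vec r)$ over $|\vec r-p|<1/k$ is therefore at least $M/(C_\Omega k^2)$. Since $k/2\le k'\le2k$, letting $M\to\infty$ gives (\ref{neu}).

Let ${\cal O}_M$ be the set of $\rho$ for which every boundary point is $M$-resonant. Billiards with $C^1$-close $\rho$ are related by a radial map that is close to the identity in Lipschitz norm. The strict inequalities (\ref{reso}) survive such maps and small shifts of $p$. By compactness of the boundary, ${\cal O}_M$ is open. By Baire's theorem it remains to prove that it is dense.

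Consider the grating $x_2>-\epsilon\cos2x_1$, with $0<\epsilon<1$, and its half cell $S$ given by $0<x_1<\pi/2$. Impose a Dirichlet condition at $x_1=\pi/2$ and Neumann conditions elsewhere. Neumann bracketing at $x_2=1$ shows that the essential spectrum lies in $[1,\infty)$. For $\varphi=e^{-sx_2}\cos x_1$ and $s\downarrow0$,
\[
\fl\int_S(|\nabla\varphi|^2-\varphi^2)=\frac1{2s}\int_0^{\pi/2}(s^2\cos^2x_1-\cos2x_1)\,e^{2s\epsilon\cos2x_1}dx_1\to-\frac{\pi\epsilon}4 .
\]
So there is a real eigenfunction $U\in H^1(S)$ with eigenvalue $\tau^2\in(0,1)$. Extend it to the grating evenly across $x_1=0$ and oddly across $x_1=\pi/2$. Write $q(u,\varphi)=\int(\nabla u\cdot\nabla\varphi-\tau^2u\varphi)$.

Every horizontal section of $S$ is an interval that starts at $x_1=0$ and has length at most $\pi/2$. Functions vanishing at $x_1=0$ therefore satisfy $\|\partial_1\varphi\|\ge\|\varphi\|$, and $q$ is coercive on them. By the Lax--Milgram theorem there is a $U_1$ in this class with
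\begin{equation}\label{corr}
q(U_1,\varphi)=-\int(U\partial_1\varphi-\varphi\,\partial_1U)
\end{equation}
for all $\varphi$ in the class. Extend $U_1$ with the parities opposite to those of $U$. Since $\partial_1$ reverses both parities, (\ref{corr}) then holds on the whole grating, for all $\varphi\in H^1$ with bounded support in $x_1$.

Put $a(x_1)=\chi(|x_1|/L)$ and $v=aU+a'U_1$. Using $q(U,a\varphi)=0$, and (\ref{corr}) with test function $a'\varphi$, we find
\[
q(v,\varphi)=\int a''\,(U_1\partial_1\varphi-\varphi\,\partial_1U_1-U\varphi).
\]
Thus $|q(v,\varphi)|\le CL^{-3/2}\|\varphi\|_{H^1}$, while $\|v\|^2\le CL$. For $|x_1|\le L$ we have $v=U$, which is analytic and vanishes on no open set.

Dilate by $\tau$ so that the energy becomes $1$. After multiplying $v$ by a constant independent of $L$, the first inequality in (\ref{reso}) holds about every wall point in one period. The third holds with $\gamma=C'L^{-3/2}$. The second holds for large $L$, since $\gamma\|v\|^2=O(L^{-1/2})$. Fix such an $L$, with $\gamma<1/4$, and cut $v$ off at a height so large that the inequalities persist.

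Finally take any smooth positive $\rho$. Let $s$ be arc length along the wall and $n$ the inward distance from it. Replace the wall by $n=-(\epsilon/\lambda)\cos2\lambda s$, where $\lambda$ times the perimeter is a large multiple of $\pi$. This changes $\rho$ by $O(\epsilon)$ in $C^1$. Put $k=\tau\lambda$. The coordinates $(ks,kn)$ map the rescaled billiard near its wall to the dilated grating. On sets of bounded diameter they are isometric up to $O(1/k)$. Since $v$ and $\gamma$ are fixed and $\delta(k)=o(k)$, every point of the new wall is $M$-resonant for large $\lambda$. So ${\cal O}_M$ is dense, and (III) is proved.

{\it The normalised ensemble.} We return to Dirichlet walls. The Gaussian field with covariance $F$ is $\Psi=N^{-1/2}\sum\xi_j\psi_j$, with independent standard normal $\xi_j$. Its squared norm $\eta=N^{-1}\sum\xi_j^2$ has variance $2/N$, as found to order $1/N$ in \cite{ur}. Equation (\ref{count}) now gives, for every Lipschitz billiard,
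\[
{\rm Var}(\eta)\sim\big(c_d|\Omega|\,\delta k^{d-1}\big)^{-1}.
\]
By (\ref{hol}) and Kolmogorov's criterion, the fields $|\Omega|^{1/2}\Psi(p+x/k)$ are tight for locally uniform convergence. At a point with tangent cone $\Gamma$, (I) shows that they converge in law to the RWM of $\Gamma$. Since $\eta\to1$ in probability, \emph{the exactly normalised ensemble $\Psi/\sqrt\eta$ has the same limit, up to and including the wall}.

{\it Concluding remarks.} For Dirichlet billiards, replacing the exact Green function by that of an idealised geometry is justified for every Lipschitz wall, at precisely the points that have a tangent cone. For Neumann billiards, no choice of narrow window justifies it for all $C^1$ walls.

The condition $\delta\to\infty$ cannot be dropped. At the centre of the unit disc only the radial modes contribute, each with $\psi_j(0)^2\sim k/2$. For fixed $\delta$, the two-term Weyl law for the disc \cite{kf} gives $N\sim\delta k$. So $|\Omega|F(0,0)$ is asymptotically an integer multiple of $\pi/(2\delta)$, and it stays away from the RWM value $1$ whenever $2\delta/\pi$ is not an integer.

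The proofs give no rate of convergence, and they do not cover soft walls. Whether individual eigenfunctions of a chaotic billiard are Gaussian is a separate question that is not addressed here.

\end{document}
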